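\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\Mcal}}
\newcommand{\Rbar}{\overline{\Rcal}}
\newcommand{\RB}{\mathcal{RB}^0_{g,0,2m}}
\newcommand{\RBbar}{\overline{\mathcal{RB}}{}^0_{g,0,2m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CH}{\mathrm{CH}}
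\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Srm}{\mathrm{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Non--tautological Prym cycles: a short proof]{A short proof that bi--elliptic Prym cycles are non--tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rcal_{g;n}$ be the moduli space of connected \'etale double covers of smooth $n$--pointed curves of genus $g\ge2$. Carasca and Redigolo showed that a component of the bi--elliptic locus has non--tautological class on $\Rcal_{g;2m}$ when $g+m\ge 8$ is even, and on $\Rbar_{g;2m}$ whenever $g+m\ge 8$. We give a short proof of both results. The family of nodal curves on which the class is tested can be shrunk and then moved, by a homotopy, into the locus of smooth curves. Classes supported on the boundary of $\Rbar_{g;2m}$ therefore never have to be examined. The same argument gives non--tautological algebraic classes on $\Rcal_{g;n}$ for $2g+n\ge16$, except possibly when $g$ is odd and $n\le1$.
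\end{abstract}

\maketitle

\section{Introduction}

The $\kappa$ and $\psi$ classes generate the tautological ring of $\Mcal_{g,n}$. Whether they account for all algebraic cycles is a question going back to Mumford \cite{Mu}. They do on $\Mcal_g$ for $g\le 9$; see \cite{CL} and the references there. In general they do not, and loci of double covers provide counterexamples:
\begin{itemize}[label=--]
\item Graber and Pandharipande \cite{GP} found a non--tautological bi--elliptic cycle on $\Mcal_{2,20}$.
\item Van Zelm \cite{vZ} extended this to $\Mcal_{g,2m}$ with $g\ge2$ and $g+m=12$.
\item Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{ACC} used holomorphic forms to reach infinitely many cases, including $\Mcal_g$ for all $g\ge16$.
\item Faro and Tamborini \cite{FT} showed that these cycles stay non--tautological when further markings are added.
\end{itemize}

\vskip 0.5em
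On the Prym moduli spaces $\Rcal_{g;n}=\Rcal_g\times_{\Mcal_g}\Mcal_{g,n}$, such cycles appear in lower genus. Let $\RB\subset\Rcal_{g;2m}$ be the locus of covers $\wt C\to C$ pulled back from an \'etale double cover of a genus one curve $F$ along a map $C\to F$ of degree two, the markings forming $m$ fibres of this map. The purpose of this paper is to give a simpler proof of the following two theorems of Carasca and Redigolo \cite{CR}.

\begin{theorem}\label{thm:compact}
Let $g\ge2$ and $g+m\ge8$. The class $[\RBbar]\in\Hrm^{2(g+m-1)}(\Rbar_{g;2m})$ is not tautological.
\end{theorem}

Their main result concerns smooth curves.

\begin{theorem}\label{thm:open}
Let $g\ge2$ and let $g+m\ge8$ be even. The class $[\RB]\in\Hrm^{2(g+m-1)}(\Rcal_{g;2m})$ is not tautological.
\end{theorem}

The corresponding statements in the Chow ring follow. In Theorem \ref{thm:open} we prove slightly more: the class does not lie in the \emph{ideal} generated by the tautological classes of positive degree. We also obtain a Prym analogue of \cite{FT}.

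\begin{corollary}\label{cor:points}
Let $g\ge2$ and $2g+n\ge16$, and suppose that $g$ is even or $n\ge2$. Then $\Hrm^\bullet(\Rcal_{g;n})$ contains a non--tautological algebraic class.
\end{corollary}

Put $k=g+m-1$. As in the earlier proofs, we start from the map $\chi$ which glues two $k$--pointed curves of genus one at $g-1$ pairs of points. Along $\chi$, the bi--elliptic locus generically pulls back to the diagonal $\Delta$. The difficulty is that $\chi$ lands in the boundary, so a relation on the open moduli space can be pulled back only up to unknown boundary terms. In \cite{vZ, ACC, CR} these terms are controlled one boundary divisor at a time.

\vskip 0.5em
We move the map instead. Let both genus one curves vary in a Zariski open set $U$, so small that the $\kappa$ and $\psi$ classes vanish and the Hodge bundle is trivial. A trivialisation gives local coordinates at the markings, and these let us open all the nodes. For each relatively compact open set $K\subset U$ we obtain a map
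\[
\Phi_t\colon K\times K\longrightarrow\Rcal_{g;2m}
\]
to the \emph{open} moduli space, homotopic to $\chi$ in $\Rbar_{g;2m}$, which satisfies
\[
\Phi_t^*\kappa_j=\Phi_t^*\psi_i=0,\qquad \Phi_t^*[\RB]=a[\Delta],\quad a>0.
\]
However small $U$ is, a cusp form of weight $g+m$ and level two shows that $[\Delta]\neq0$ for a suitable $K$. This proves Theorem \ref{thm:open}.

\vskip 0.5em
In \cite{CR}, Theorem \ref{thm:compact} is obtained by induction from the case $g+m=8$, using three lifting lemmas. Here it follows for all $g$ and $m$ from a single integral. We do not use the Eichler--Shimura isomorphism or any description of the cohomology ring in genus one. The only calculus of boundary strata we need is Lemma \ref{lem:strata}. For Theorem \ref{thm:open}, that lemma serves only to check that the tautological classes of \cite{CR} restrict to polynomials in $\kappa$ and $\psi$; a reader who takes such polynomials as the definition can skip it.

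\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls the moduli spaces, the bi--elliptic locus and the tautological rings. Section \ref{sec:genus1} proves that the diagonal is non--zero. Section \ref{sec:proof} constructs $\Phi_t$ and proves the results stated above.

\subsection{Notation}
We work over $\CC$.
\begin{itemize}
\item $\CH^\bullet$, $\Hrm^\bullet$: Chow groups and cohomology with rational coefficients, extended to $\CC$ when we use differential forms. These are the same for a Deligne--Mumford stack and for its coarse space.
\item $\kappa_j$ $(j\ge1)$, $\psi_i$: the classes of \cite[\S1]{AC} on $\Mbar_{g,n}$, and their pullbacks under the maps which remember the base of a cover.
\item $\alpha\boxtimes\beta$: the exterior product of two classes or forms.
\item $\DD$, $\HH$: the open unit disc and the upper half plane.
\end{itemize}
A morphism of stacks is called \emph{finite} if it is proper with finite fibres.

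\subsection*{Acknowledgements}
Several ideas are borrowed. The map $\chi$ and its relation to the diagonal come from \cite{GP, vZ}, and the use of holomorphic forms from \cite{ACC}. The choice of the component $\RB$ and of cusp forms of level two is due to \cite{CR}, and Lemma \ref{lem:key} is a variant of the key lemma of that paper. Studying the diagonal after discarding a closed subset is the method of Bloch and Srinivas \cite{BS}. Opening nodes by plumbing is classical \cite[Chapter XI]{ACG}. Our contribution is to combine the last two so as to remove the boundary from the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities on admissible double covers}\label{sub:general}

Let $\Rbar^{\,l}_{g,2r;n}$ be the stack of connected admissible $\ZZ/2$--covers $\wt C\to C$ of stable $(2r+n)$--pointed curves of genus $g$, branched over the first $2r$ markings and possibly over some nodes, together with a chosen preimage of each of the next $l$ markings. We omit $r$ or $l$ when it is zero, and we write $\sigma$ for the covering involution. The space $\Rbar_{g;n}$ has the same coarse space as the Cornalba compactification used in \cite{CR}, namely the normalisation of the coarse space of $\Mbar_{g,n}$ in that of $\Rcal_{g;n}$ (compare \cite{BCF}). The case $l=n$ gives the spaces denoted $\Rbar'_{g,2r;n}$ in \cite{CR}.

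\vskip 0.5em
By a \emph{cover space} we mean a finite product of these stacks and of stacks $\Mbar_{g,n}$, the latter regarded as parametrising trivial covers. A cover space $\Xcal$ maps to the corresponding product $\Mbar$ of moduli spaces of stable curves. We use the following standard description \cite[\S\S3--4]{ACV}. The stack $\Xcal$ is smooth, proper and Deligne--Mumford, its coarse space is projective, and $\Xcal\to\Mbar$ is finite. In suitable local coordinates this map is
\begin{equation}\label{eq:local}
t_e=s_e^2\ \text{ if the cover is branched over the node $e$},\qquad t_e=s_e\ \text{ otherwise},
\end{equation}
and is the identity in the remaining coordinates. Here $t_e$ is the parameter which smooths $e$.

\vskip 0.5em
A \emph{gluing map} between cover spaces identifies some pairs of markings, and identifies the points above them in a prescribed way. Locally it is the inclusion of the subspace on which the parameters $s_e$ of the new nodes vanish. A \emph{forgetful map} drops an unbranched marking or a chosen preimage.

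\begin{definition}\label{def:Z}
The locus $Z=\RB$ consists of those $[\wt C\to C;y_1,\dots,y_{2m}]\in\Rcal_{g;2m}$ for which $\wt C$ has an involution $\iota$ such that:
\begin{enumerate}[label=$\roman*)$]
\item $\iota$ commutes with $\sigma$, and so acts on $C$;
\item $\wt C/\iota$ and $C/\iota$ have arithmetic genus one;
\item $\iota(y_{2j-1})=y_{2j}$ for $1\le j\le m$.
\end{enumerate}
\end{definition}

This is the locus of the introduction, with $F=C/\iota$ and $\wt C=C\times_F(\wt C/\iota)$. Up to finitely many choices, a point of $Z$ is the same as a genus one curve with $2g-2$ branch points and $m$ further points. Hence $Z$ has pure dimension $2g-2+m$ and codimension $g+m-1$.

\vskip 0.5em
Every point of the closure $\ol Z\subset\Rbar_{g;2m}$ also carries an involution satisfying $i)$--$iii)$. Indeed, write it as the special fibre of a family over a discrete valuation ring whose generic fibre carries such an $\iota$. The curve $\wt C$, marked with the preimages of the $y_j$, is stable, so $\iota$ extends over the special fibre. Conditions $i)$ and $iii)$ are closed. The genera in $ii)$ are the ranks of the $\iota$--invariant summands of the Hodge bundles, so they are constant.

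\subsection{Boundary strata and tautological classes}

\begin{definition}[{\cite[\S2]{CR}}]
The tautological rings of the spaces $\Rbar^{\,n}_{g,2r;n}$ and $\Mbar_{g,n}$ form the smallest system of unital $\QQ$--subalgebras of their Chow rings closed under pushforward by the gluing and forgetful maps among these spaces. The tautological classes of $\Rbar_{g;n}$ are the pushforwards of those of $\Rbar^{\,n}_{g;n}$. Those of $\Rcal_{g;n}$ are their restrictions. A cohomology class is tautological if it is the class of a tautological cycle.
\end{definition}

Let $\Xcal\to\Mbar$ be a cover space, and let $\Mbar_\Gamma\to\Mbar$ be the gluing map of a stable graph $\Gamma$ (one graph for each factor). A \emph{stratum} of type $\Gamma$ is a connected component $W$ of $(\Xcal\times_{\Mbar}\Mbar_\Gamma)_{\mathrm{red}}$. By \eqref{eq:local}, the map $W\to\Xcal$ is locally the inclusion of the subspace where $s_e=0$ for all edges $e$ of $\Gamma$. So $W$ is smooth, and it is finite and surjective over $\Mbar_\Gamma$. Its normal bundle is a sum of line bundles $N_e$ indexed by the edges $e=\{h,h'\}$. Again by \eqref{eq:local}, $c_1(N_e)$ is $-(\psi_h+\psi_{h'})$ or half of this class.

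\vskip 0.5em
Given a polynomial $\alpha$ in the $\kappa$ and $\psi$ classes of the factors of $\Mbar_\Gamma$, pull it back to $W$ and push it forward to $\Xcal$. Call the result $[W,\alpha]$, and let $\Srm(\Xcal)\subset\CH^\bullet(\Xcal)$ be the span of all such classes. The next lemma follows the pattern of \cite[Appendix A]{GP}; see also \cite{SvZ} and \cite[\S2]{CR}.

\begin{lemma}\label{lem:strata}
The spaces $\Srm(\Xcal)$ are subrings. They are preserved by pullback under gluing maps, and by pushforward under gluing and forgetful maps.
\end{lemma}

\begin{proof}
In the definition of $[W,\alpha]$ we may replace $W$ by any integral stack over $\Xcal\times_{\Mbar}\Mbar_\Gamma$ which is finite and surjective over $\Mbar_\Gamma$. Such a stack covers a stratum, so the class only changes by a rational factor. This settles pushforward under gluing maps and under maps forgetting a preimage.

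\vskip 0.5em
When a marking is forgotten, $W$ maps to a stratum $W'$ whose type is the stabilised graph $\Gamma'$. The map $p\colon\Mbar_\Gamma\to\Mbar_{\Gamma'}$ is either an isomorphism or the universal curve of one factor. Thus $W\to W'\times_{\Mbar_{\Gamma'}}\Mbar_\Gamma$ is a finite map between irreducible stacks of the same dimension. By flat base change, $[W,\alpha]$ pushes forward to a multiple of $[W',p_*\alpha]$, and $p_*\alpha$ is a polynomial in $\kappa$ and $\psi$ by \cite[\S1]{AC}.

\vskip 0.5em
Finally, let $\xi\colon\Ycal\to\Xcal$ be a gluing map or a stratum, with graph $A$. Locally, $\Ycal\times_\Xcal W$ is an intersection of two coordinate subspaces. So each of its connected components $V$ is smooth, and is finite and surjective over a component of $\Mbar_A\times_{\Mbar}\Mbar_\Gamma$. That component is $\Mbar_\Lambda$ for a stable graph $\Lambda$ \cite[Proposition 9]{GP}. The excess bundle on $V$ is the sum of the $N_e$ over the edges common to $A$ and $\Gamma$. By the excess intersection formula \cite[Theorem 6.3]{Fu}, $\xi^*[W,\alpha]$ is therefore a sum of pushforwards from the $V$ of polynomials in the $\kappa$ and $\psi$ classes of $\Mbar_\Lambda$. If $\xi$ is a gluing map, this lies in $\Srm(\Ycal)$ by the first paragraph. If $\xi$ is a stratum, the projection formula gives $[\Ycal,\beta]\cdot[W,\alpha]\in\Srm(\Xcal)$ in the same way.
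\end{proof}

\begin{corollary}\label{cor:taut}
Let $g\ge2$.
\begin{enumerate}[label=$\roman*)$]
\item Every tautological class on $\Rcal_{g;n}$ is a polynomial in the $\kappa_j$ and $\psi_i$.
\item A gluing map $\Xcal_1\times\Xcal_2\to\Rbar_{g;n}$ pulls tautological classes back into $\Hrm^{\mathrm{even}}(\Xcal_1)\otimes\Hrm^{\mathrm{even}}(\Xcal_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:strata}, tautological classes lie in $\Srm(\Rbar_{g;n})$. The only stratum which meets the connected space $\Rcal_{g;n}$ is $\Rbar_{g;n}$ itself, which gives $i)$. The strata of a product are products of strata, which gives $ii)$.
\end{proof}

\section{The Diagonal in Genus One}\label{sec:genus1}

Fix $k\ge7$ and $1\le l\le k$. Let $X=\Rbar^{\,l}_{1;k}$, and let $X^\circ\subset X$ be the dense open locus of smooth curves. Its objects are the covers
\begin{equation}\label{eq:uniform}
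\CC/(\ZZ+2\tau\ZZ)\longrightarrow\CC/(\ZZ+\tau\ZZ),\qquad\tau\in\HH,
\end{equation}
with markings and chosen preimages given by numbers $0,w_2,\dots,w_k\in\CC$ which are distinct modulo $\ZZ+\tau\ZZ$. In particular $X^\circ$ is connected. Its objects have no non--trivial automorphisms: an automorphism of a genus one curve with more than four fixed points is the identity, and $\sigma$ moves the chosen preimages. So $X^\circ$ is a smooth irreducible quasi--projective variety of dimension $k$.

\vskip 0.5em
We first recall the classical passage from cusp forms to differential forms; see \cite{FP} for level one.

\begin{lemma}\label{lem:form}
For odd $k\ge7$, there is a non--zero square--integrable holomorphic $k$--form $\omega_k$ on $\Rcal_{1;k}$.
\end{lemma}

\begin{proof}
The modular curve of $\Gamma_0(2)$ has genus zero, two cusps and a single elliptic point, of order two. By \cite[Theorem 3.5.1]{DS}, its cusp forms of weight $k+1$ form a space of dimension $\lfloor (k+1)/4\rfloor-1\ge1$. Take such a form $f\ne0$ and put
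\[
\omega_k=f(\tau)\,d\tau\wedge dw_2\wedge\dots\wedge dw_k.
\]
Two parameters $(\tau,w)$ in \eqref{eq:uniform} give the same point of $\Rcal_{1;k}$ exactly when they are related by translations of the $w_i$ by $\ZZ+\tau\ZZ$ and by the substitutions
\[
(\tau,w)\longmapsto\Bigl(\frac{a\tau+b}{c\tau+d},\frac{w}{c\tau+d}\Bigr),\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(2).
\]
The translations preserve $d\tau\wedge dw_2\wedge\dots\wedge dw_k$, and the substitutions multiply it by $(c\tau+d)^{-k-1}$. Hence $\omega_k$ descends to $\Rcal_{1;k}$. Write $\tau=x+iy$. Each $w_i$ ranges over a torus of area $y$, so the squared norm of $\omega_k$ is a constant times
\[
\int_{\Gamma_0(2)\backslash\HH}|f(\tau)|^2y^{k-1}\,dx\,dy.
\]
This is the Petersson integral, which is finite because $f$ is a cusp form.
\end{proof}

A square--integrable holomorphic form of top degree extends holomorphically across any nowhere dense analytic subset of a manifold. At a smooth point of a divisor this is because negative powers in a Laurent expansion are not square--integrable, and Hartogs' theorem does the rest.

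\begin{proposition}\label{prop:diagonal}
Let $k\ge7$ be odd and let $U\subset X^\circ$ be any non--empty Zariski open set. There is a relatively compact open subset $K\subset U$, in the classical topology, whose diagonal has non--zero class in $\Hrm^{2k}(K\times K)$.
\end{proposition}

\begin{proof}
Choose a smooth projective compactification $Y$ of $U$, and put $D=Y\setminus U$. Since $X^\circ\to\Rcal_{1;k}$ is finite and \'etale, the pullback of $\omega_k$ to $U$ is square--integrable. It therefore extends to a holomorphic $k$--form $\omega\neq0$ on $Y$. Consider the exact sequence
\[
\Hrm^k_c(U)\longrightarrow\Hrm^k(Y)\longrightarrow\Hrm^k(D).
\]
The second map respects the Hodge filtration. We have $[\omega]\in F^k\Hrm^k(Y)$, while $F^k\Hrm^k(D)=0$ because $\dim D<k$ \cite[Th\'eor\`eme 8.2.4]{De}. So $\omega$ is cohomologous on $Y$ to a closed form $\theta$ with compact support in $U$. Let $K\subset U$ be a relatively compact open neighbourhood of this support. Then
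\[
\int_{K\times K}[\Delta]\wedge(\theta\boxtimes\ol\theta)=\int_K\theta\wedge\ol\theta=\int_Y\omega\wedge\ol\omega\neq0.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

From now on $g\ge2$, $k=g+m-1\ge7$ and $X=\Rbar^{\,g-1}_{1;k}$. A point $u\in X$ is a cover $\wt E\to E$ with markings $x_1,\dots,x_k\in E$ and preimages $\wt x_1,\dots,\wt x_{g-1}\in\wt E$. We use primes for the data of a second point $u'$. The gluing map
\[
\chi\colon X\times X\longrightarrow\Rbar_{g;2m}
\]
identifies $x_i\sim x_i'$, $\wt x_i\sim\wt x_i'$ and $\sigma\wt x_i\sim\sigma\wt x_i'$ for $i\le g-1$. The remaining markings become $y_{2j-1}=x_{g-1+j}$ and $y_{2j}=x'_{g-1+j}$.

\vskip 0.5em
Fix a non--empty Zariski open set $U\subset X^\circ$ with the following properties.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} The Hodge line bundle of the curves $E$ is trivial on $U$.
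\item\label{U2} The classes $\kappa_j$ and $\psi_i$ vanish on $U$.
\item\label{U3} For $u\in U$, no non--trivial automorphism of $E$ preserves the set $\{x_1,\dots,x_k\}$.
\end{enumerate}
For \ref{U1}, remove the zeros and poles of a rational section. For \ref{U2}, remove the supports of cycles representing $\kappa_1,\dots,\kappa_k$ and $\psi_1,\dots,\psi_k$. For \ref{U3}, note that an automorphism $x\mapsto\zeta x+b$ inducing a permutation $\pi$ of the markings imposes the relations $\zeta(x_i-x_j)=x_{\pi(i)}-x_{\pi(j)}$. There are finitely many pairs $(\zeta,\pi)$, and since $k\ge3$ these relations fail for general markings unless $\zeta=1$ and $\pi=\mathrm{id}$.

\subsection{Opening the nodes}

\begin{lemma}\label{lem:plumb}
Let $K\subset U$ be a relatively compact open set. There is a holomorphic family of maps $\Phi_t\colon K\times K\to\Rbar_{g;2m}$, $t\in\DD$, such that:
\begin{enumerate}[label=$\roman*)$]
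\item $\Phi_0$ is the restriction of $\chi$;
\item for $t\ne0$, the image of $\Phi_t$ lies in $\Rcal_{g;2m}$;
\item for $t\neq0$ and $u\in K$, we have $\Phi_t(u,u)\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{U1}, the curves $E$ carry nowhere vanishing differentials which depend holomorphically on $u\in U$. Integrating the differential from $x_i$ gives a local coordinate $z_i$ centred at $x_i$. As $K$ is relatively compact, we may multiply the differential by a large constant so that, for all $u\in K$, the discs $\{|z_i|<2\}$, $1\le i\le k$, are embedded in $E$ and disjoint.

\vskip 0.5em
Given $(u,u',t)\in K\times K\times\DD$, consider the nodal curve $E\cup E'$ of $\chi(u,u')$. For each $i\le g-1$, replace the neighbourhood $\{|z_i|<1\}\cup\{|z_i'|<1\}$ of the $i$th node by the neck
\[
\{(z_i,z_i')\in\DD^2 : z_iz_i'=t\},
\]
attached to $E$ through the coordinate $z_i$ and to $E'$ through $z_i'$. The covers are trivial over the discs, so we may do the same on $\wt E\cup\wt E'$ at the two nodes $\wt x_i$ and $\sigma\wt x_i$. The result is a holomorphic family of connected \'etale double covers $\wt C_t\to C_t$ of stable $2m$--pointed curves of genus $g$. Its classifying map satisfies $i)$ and $ii)$.

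\vskip 0.5em
Let $u=u'$ and $t\ne0$. Exchanging the two halves defines an involution $\iota$ of $\wt C_t$ which commutes with $\sigma$ and exchanges $y_{2j-1}$ with $y_{2j}$. On both $\wt C_t$ and $C_t$, its fixed points are the two points $z_i=z_i'=\pm\sqrt t$ of each neck. So it has $2g-2$ fixed points on $C_t$, of genus $g$, and $4g-4$ on $\wt C_t$, of genus $2g-1$. By Riemann--Hurwitz, both quotients have genus one.
\end{proof}

\subsection{A key lemma}

\begin{lemma}\label{lem:key}
Let $u\in U$ and $u'\in X$. Then $\chi(u,u')\in\ol Z$ if and only if $u=u'$. Consequently,
\begin{equation}\label{eq:key}
\chi^*[\ol Z]=a[\Delta]+B\quad\text{in }\CH^k(X\times X),
\end{equation}
where $\Delta$ is the diagonal, $a\in\QQ_{>0}$, and $B$ is a cycle supported on $(X\setminus U)\times X$.
\end{lemma}

\begin{proof}
Letting $t\to0$ in Lemma \ref{lem:plumb} $iii)$ shows that $\chi(u,u)\in\ol Z$. Conversely, suppose that $\chi(u,u')=[\wt C\to C]$ lies in $\ol Z$. By Subsection \ref{sub:general}, it carries an involution $\iota$ as in Definition \ref{def:Z}. This involution permutes the special points (nodes and markings) of $C=E\cup E'$.

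\vskip 0.5em
Suppose that $\iota(E)=E$. By \ref{U3}, $\iota$ is the identity on $E$. If $m>0$, this contradicts $\iota(y_1)=y_2$. If $m=0$, then $C/\iota$ consists of $E$ and the connected curve $E'/\iota$ meeting in $k$ points. Its arithmetic genus is then at least $k$, again a contradiction.

\vskip 0.5em
So $\iota(E)$ is a smooth genus one component of $E'$ with $k$ special points. The rest of $E'$ is a union of rational tails, each attached at one point and containing at least two of the $k$ points $x_i'$. Any such tail would leave $\iota(E)$ with fewer than $k$ special points. Hence $E'=\iota(E)$, and $\iota$ exchanges the smooth connected curves $\wt E$ and $\wt E'$.

\vskip 0.5em
It follows that $\wt E\to\wt C/\iota$ is the normalisation map. Both curves have arithmetic genus one, so it is an isomorphism. If $q$ is a node of $\wt C$, then $q$ and $\iota(q)$ are points of $\wt E$ with the same image, and thus $\iota(q)=q$. Therefore $\iota\colon\wt E\to\wt E'$ is an isomorphism of covers which sends $\wt x_i$ to $\wt x_i'$ for $i\le g-1$. By Definition \ref{def:Z} $iii)$, it sends $x_i$ to $x_i'$ for $i\ge g$. This says that $u=u'$.

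\vskip 0.5em
The preimage of $\ol Z$ in $U\times X$ is thus irreducible of the expected codimension $k$. The map $\chi$ is locally an embedding of smooth spaces, and a proper component of an intersection has positive multiplicity \cite[Proposition 7.1]{Fu}. So $\chi^*[\ol Z]$ agrees on $U\times X$ with a positive multiple of $[\Delta]$, and excision gives \eqref{eq:key}.
\end{proof}

\subsection{The class on the open moduli space}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Here $k$ is odd. Take $K\subset U$ as in Proposition \ref{prop:diagonal}, fix $t\in\DD\setminus\{0\}$, and consider the ring homomorphism
\[
\Phi_t^*\colon\Hrm^\bullet(\Rcal_{g;2m})\longrightarrow\Hrm^\bullet(K\times K).
\]
As maps to $\Rbar_{g;2m}$, $\Phi_t$ and $\Phi_0=\chi$ are homotopic. Hence
\[
\Phi_t^*\bigl(\alpha|_{\Rcal_{g;2m}}\bigr)=(\chi^*\alpha)|_{K\times K}\qquad\text{for every }\alpha\in\Hrm^\bullet(\Rbar_{g;2m}).
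\]
We have $\chi^*\kappa_j=\kappa_j\boxtimes1+1\boxtimes\kappa_j$, and $\chi^*\psi_i$ is a $\psi$ class of one of the two factors \cite[\S1]{AC}. By \ref{U2}, $\Phi_t^*$ kills every $\kappa_j$ and $\psi_i$. On the other hand, Lemma \ref{lem:key} and the choice of $K$ give
\[
\Phi_t^*[Z]=a[\Delta]\neq0.
\]
So $[Z]$ is not in the ideal generated by the $\kappa_j$ and $\psi_i$. It has positive degree, so by Corollary \ref{cor:taut} $i)$ it is not tautological.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
Let $m\ge0$ be minimal such that $g+m$ is even and at least $8$. The hypotheses say that $n\ge2m$. Let $\pi\colon\Rcal_{g;n}\to\Rcal_{g;2m}$ forget the last $n-2m$ markings. Choose $n-2m$ distinct constants in the interval $(1,2)$, and mark the points of $C_t$ at which $z_1$ takes these values. This lifts the map $\Phi_t$ of the previous proof to a map $\Psi\colon K\times K\to\Rcal_{g;n}$.

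\vskip 0.5em
The new cotangent lines are trivialised by $dz_1$, so $\Psi^*\psi_i=0$ for $i>2m$. On $\Rcal_{g;n}$ we have $\psi_i=\pi^*\psi_i$ for $i\le2m$, and $\kappa_j=\pi^*\kappa_j+\sum_{i>2m}\psi_i^j$. Thus $\Psi^*$ kills all the $\kappa_j$ and $\psi_i$, whereas $\Psi^*\pi^*[Z]=\Phi_t^*[Z]\ne0$. The algebraic class $\pi^*[Z]$ is therefore not tautological.
\end{proof}

\subsection{The class on the compactification}

For even $g+m$, Theorem \ref{thm:compact} follows from Theorem \ref{thm:open}. The next argument covers both parities.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Being square--integrable, $\omega_7$ extends holomorphically over the boundary in every local chart of $\Rbar_{1;7}$. Let $\omega$ be its pullback under the surjective forgetful map $X\to\Rbar_{1;7}$. It is a non--zero closed holomorphic $7$--form. Let $h$ be the pullback to $X$ of the Fubini--Study form under a projective embedding of the coarse space, and put
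\[
\Omega=(\ol\omega\wedge h^{k-7})\boxtimes\omega.
\]
The first factor has type $(k-7,k)$. Its pullback under a holomorphic map of rank less than $k$ vanishes, so $\Omega$ integrates to zero over the cycle $B$ of \eqref{eq:key}. Therefore
\[
\int_{X\times X}\chi^*[\ol Z]\wedge\Omega=a\int_X\ol\omega\wedge h^{k-7}\wedge\omega\neq0,
\]
because $h$ is a K\"ahler form on $X^\circ$ and the last integrand is there a non--zero constant times $|\omega|_h^2\,h^k$.

\vskip 0.5em
Both factors of $\Omega$ have odd degree, so $\Omega$ pairs to zero with $\Hrm^{\mathrm{even}}(X)\otimes\Hrm^{\mathrm{even}}(X)$. By Corollary \ref{cor:taut} $ii)$, the class $[\ol Z]$ is not tautological.
\end{proof}

\end{document}
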